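\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\barG}{\overline{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Circular-arc hypergraphs:\\ Rigidity via Crossing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{arc ordering} of a hypergraph places its vertices on a circle so
that each hyperedge occupies consecutive positions. K\"obler, Kuhnert, and
Verbitsky showed that, in the absence of twins, suitable connectedness
assumptions make an arc ordering, or a tight arc ordering, unique up to
reversal. They deduced rigidity theorems for the closed neighborhoods of
proper circular-arc graphs.

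We give short, self-contained proofs of these results. Two applications of a
minimality argument show that an ordering is unique if every nontrivial
vertex set is crossed by a hyperedge; this is one direction of a criterion
of Quilliot. For hypergraphs, the required crossing sets are found by looking
at one shortest path. For graphs with non-bipartite complement, they are found
from the fact that every closed neighborhood is a union of two cliques.
Neither argument refers to an ordering.
\end{abstract}

\section{Introduction}

\subsection{Interval orderings and arc orderings}

Let $\calH$ be a hypergraph, that is, a family of nonempty subsets of an
$n$-element set $V$. A linear ordering of $V$ that turns all hyperedges into
intervals is an \emph{interval ordering} of $\calH$. A circular ordering that
turns them into arcs is an \emph{arc ordering}; here $\emptyset$ and $V$
count as arcs. Throughout, orderings are counted up to reversal.

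A set $H$ \emph{splits} a set $X$ if it contains some, but not all, elements
of $X$. We call $\calH$ \emph{twin-free} if each pair of vertices is split by
a hyperedge. A vertex lying in no hyperedge is \emph{isolated}. Two sets are
\emph{nested} if one includes the other. We write $A\between B$ if $A$ and $B$
intersect and are not nested. If, in addition, $A\cup B\ne V$, we write
$A\between^*B$ and say that $A$ \emph{crosses} $B$ (in \cite{KKV}, the sets
\emph{strictly overlap}). Equivalently,
\[
A\text{ crosses }B\quad\Longleftrightarrow\quad
A\text{ splits both }B\text{ and }V\setminus B.
\]
This relation is symmetric and is unaffected by complementing either set.
Only \emph{nontrivial} sets, those with $1<|X|<n-1$, can cross anything.

Part 1 of the following theorem is due to Chen and Yesha~\cite{CY}, and
part~2 to K\"obler, Kuhnert, and Verbitsky~\cite[Theorem 1.2]{KKV}.

\begin{theorem}\label{thm:overlap}
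Let $\calH$ be twin-free.
\begin{enumerate}
\item If no vertex is isolated and the graph $(\calH,\between)$ is connected,
then $\calH$ admits at most one interval ordering.
\item If the graph $(\calH,\between^*)$ is connected, then $\calH$ admits at
most one arc ordering.
\end{enumerate}
\end{theorem}

Our starting point is a criterion of Quilliot~\cite{Q}, which is quoted
in~\cite{KKV} but not used there: an arc ordering of $\calH$ is unique exactly
when every nontrivial set is crossed by a hyperedge. We need only the
sufficiency, and we prove it in Lemma~\ref{lem:cross}. We have not compared
this proof with Quilliot's and claim no priority for it. Its one geometric
ingredient, that crossing arcs intersect in an arc, is familiar from
decomposition theory~\cite{CE} and from circular split systems~\cite{GHS}.
The sets crossed by no hyperedge also underlie PC-trees, which describe all
arc orderings of a hypergraph~\cite{HM,Cetal}. None of this structure theory
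will be needed.

\subsection{Tightness}

An interval ordering is \emph{tight} if any two nested hyperedges have an
endpoint in common. For an arc ordering, this is required only of hyperedges
other than $V$. In both cases, tightness says precisely that $B\setminus A$
is an interval or, respectively, an arc whenever $A\subseteq B$ are hyperedges.
Write $A\bowtie B$ if $A$ and $B$ intersect, and $A\bowtie^*B$ if they cross
or are nested.

\begin{theorem}[{\cite[Theorem 1.3]{KKV}}]\label{thm:tight}
Let $\calH$ be twin-free.
\begin{enumerate}
\item If no vertex is isolated and the graph $(\calH,\bowtie)$ is connected,
then $\calH$ admits at most one tight interval ordering.
\item If $V\notin\calH$ and the graph $(\calH,\bowtie^*)$ is connected, then
$\calH$ admits at most one tight arc ordering.
\end{enumerate}
\end{theorem}

The condition $V\notin\calH$ is not spelled out in~\cite{KKV}, but it is
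necessary. If $n=4$ and $\calH$ consists of $V$ and the four singletons, then
the other assumptions hold and every circular ordering is tight. Deleting the
hyperedge $V$ affects neither twin-freeness nor the tight arc orderings, so
the condition only forbids using $V$ to establish connectedness.

The proof of Theorems~\ref{thm:overlap} and~\ref{thm:tight} in~\cite{KKV}
generalizes them to hypergraphs with twins, adds the hyperedges one at a time,
and examines nine types of configurations of three arcs.\footnote{All
comparisons and theorem numbers refer to the arXiv version of~\cite{KKV}.}
In Section~\ref{s:hgs} we obtain both theorems from Lemma~\ref{lem:cross}
by considering a path with at most three terms.

\subsection{Neighborhood hypergraphs of proper circular-arc graphs}

A \emph{proper arc representation} $\alpha$ of a graph $G$ assigns to each
vertex an arc of a finite circle, so that no two arcs are nested and two
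vertices are adjacent exactly when their arcs meet. A graph having such a
representation is \emph{proper circular-arc} (\emph{PCA}). Let $N[v]$ consist
of $v$ and its neighbors, and let $\calN[G]$ be the hypergraph of all sets
$N[v]$. We call $G$ \emph{twin-free} if these sets are pairwise distinct or,
equivalently, if $\calN[G]$ is twin-free.

Let $G$ be a twin-free, connected PCA graph on at least two vertices.
By~\cite[Theorem 3.7]{KKV}, the hypergraph $\calN[G]$ has one arc ordering if
the complement $\barG$ is non-bipartite, and two tight arc orderings if
$\barG$ is bipartite and connected. The first assertion is the harder one.
Its proof in~\cite{KKV} uses four lemmas on the structure of $G$ and of an
arbitrary arc ordering of $\calN[G]$, shows that $(\calN[G],\bowtie^*)$ is
connected, and then applies Theorem~\ref{thm:tight}. In
Section~\ref{s:Nhgs} we replace all of this with Lemma~\ref{lem:cliques}: a
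nontrivial set crossed by no neighborhood yields a cover of $G$ by two
cliques. For the second assertion we follow~\cite{KKV} and pass to $\barG$.

\subsection{Intersection representations}

The start points of the arcs in a proper arc representation induce a circular
ordering of the vertices, called the \emph{geometric order}. In both cases
above, this order and the representation itself are essentially unique.
This corollary is obtained in~\cite{KKV} and also follows from the earlier
work of Deng, Hell, and Huang~\cite{DHH} on orientations of graphs. We
include a brief derivation in Section~\ref{s:repr}.

\section{Crossing sets in hypergraphs}\label{s:hgs}

\begin{lemma}[cf.\ Quilliot~\cite{Q}]\label{lem:cross}
If every nontrivial subset of $V$ is crossed by a member of $\calF$, then
$\calF$ admits at most one arc ordering.
\end{lemma}

\begin{proof}
We may assume that $n\ge4$. Suppose that an arc $K$ crosses an arc~$X$.
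As we go around the circle, membership in $K$ changes exactly twice. Since $K$
splits both $X$ and $V\setminus X$, one change occurs inside each of these two
arcs. Consequently,
\begin{itemize}
\item[$(*)$] $X\cap K$ and $X\setminus K$ are arcs, and the first vertex of
$X$ belongs to $K$ if and only if its predecessor does.
\end{itemize}

Fix two arc orderings of $\calF$, and call a nonempty set \emph{common} if it
is an arc in both. Some member of $\calF$ is nontrivial, so there is a smallest
nontrivial common set $X$. A member of $\calF$ crossing $X$ divides it into
two common sets by $(*)$. By minimality, both are singletons. Thus
$X=\{u,v\}$ and, after reversing the orderings if necessary, $v$ is the
successor of $u$ in both.

We claim that $v$ also has the same successor in both orderings. Let $Y$ be a
smallest common set that begins immediately after $v$ in both. The set
$V\setminus\{u,v\}$ is a candidate, so $Y$ exists and $|Y|\le n-2$. If
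$|Y|>1$, then some $K\in\calF$ crosses $Y$. Replacing $K$ with its complement
if necessary, assume that $v\in K$. By $(*)$, the set $Y\cap K$ is a smaller
candidate, a contradiction. Hence $Y=\{w\}$, which proves the claim.

Repeating the last paragraph with $v,w$ in place of $u,v$, and so on around
the circle, we see that the two orderings coincide.
\end{proof}

It remains to supply the crossing sets. In the tight case we may also use
differences of nested hyperedges, a device that appears in~\cite{KKV12}.

\begin{proof}[Proof of Theorems~\ref{thm:overlap}.2 and~\ref{thm:tight}.2]
Suppose that a nontrivial set $X$ is crossed by no hyperedge, and put
$Y=V\setminus X$. As $\calH$ is twin-free, some hyperedge splits $X$ and some
hyperedge splits $Y$, but none splits both. In the graph $(\calH,\between^*)$
or $(\calH,\bowtie^*)$, respectively, take a shortest path from a hyperedge
$A$ splitting $X$ to a hyperedge $B$ splitting $Y$. Then $A\ne B$. An inner
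term of the path splits neither $X$ nor $Y$ and differs from $\emptyset$ and
$V$. Hence it equals $X$ or $Y$.

No two terms of the path cross. Indeed, $X$ and $Y$ cross no hyperedge.
Moreover, $A$ or its complement lies in $X$, while $B$ or its complement lies
in $Y$, so $A$ does not cross $B$. In the setting of
Theorem~\ref{thm:overlap}.2 this is already a contradiction. Thus every
nontrivial set is crossed by a hyperedge, and Lemma~\ref{lem:cross} applies.

In the setting of Theorem~\ref{thm:tight}.2, consecutive terms must be nested.
Since $X$ and $Y$ are not nested, the path is $A,B$ or, up to symmetry,
$A,X,B$. In the latter case $A\subset X\subset B$, because $A$ does not
include $X$ and $B$ meets $Y$. In either case, $A$ and $B$ are nested. Each of
$X$ and $Y$ is split by exactly one of them, and hence by their difference.
So this difference crosses $X$.

Therefore, Lemma~\ref{lem:cross} applies to the family consisting of all
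hyperedges and all differences of nested hyperedges. Every tight arc ordering
of $\calH$ is an arc ordering of this family.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:overlap}.1 and~\ref{thm:tight}.1]
Add a new vertex $z$ lying in no hyperedge. The hypergraph remains twin-free,
since no old vertex is isolated. No two hyperedges cover the new vertex set,
so $\between$ coincides with $\between^*$, and $\bowtie$ with $\bowtie^*$.
Joining the ends of a (tight) interval ordering through $z$ gives a (tight)
arc ordering, and cutting at $z$ recovers the former. Now apply part~2 of the
respective theorem.
\end{proof}

\section{Crossing sets among the neighborhoods}\label{s:Nhgs}

From now on, $V$ is the vertex set of a graph $G$, and $n\ge2$. Cliques may be
empty, so $\barG$ is bipartite exactly when $V$ is a union of two cliques.
Given a proper arc representation $\alpha$ of $G$, write
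$\alpha(v)=[a_v,b_v]$ and set
\[
L(v)=\{u: a_v\in\alpha(u)\},\qquad R(v)=\{u: a_u\in\alpha(v)\}.
\]
The start points $a_v$ are distinct because $\alpha$ is proper. The next lemma
is known (see~\cite{T,KKV12}); we prove it to keep the paper self-contained.

\begin{lemma}\label{lem:geom}
The sets $L(v)$ and $R(v)$ are cliques with union $N[v]$. In the geometric
order, $L(v)$ is an arc ending at $v$, and $R(v)$ is an arc starting at $v$.
This order is a tight arc ordering of $\calN[G]$.
\end{lemma}

\begin{proof}
Two arcs meet exactly when one contains the start point of the other, so
$N[v]=L(v)\cup R(v)$. By definition, $L(v)$ is a clique and $R(v)$ is an arc
starting at $v$. Since $\alpha$ is proper,
\[
u\in R(v)\quad\Longrightarrow\quad [a_u,b_v]\subseteq\alpha(u).
\]
In particular, $R(v)$ is a clique. If $u\in L(v)$ and $z$ lies on the way from
$u$ to $v$, then $z\in R(u)$ and $a_v\in[a_z,b_u]\subseteq\alpha(z)$, so
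$z\in L(v)$. Thus $L(v)$ is an arc ending at $v$, and $N[v]$ is an arc.

Finally, let $N[u]\subseteq N[v]\ne V$. The vertex $u$ belongs to one of the
cliques $L(v)$ and $R(v)$. Then $N[u]$ includes this clique and, with it, an
endpoint of $N[v]$.
\end{proof}

A graph in which every closed neighborhood is a union of two cliques is known
as a \emph{quasi-line graph}; see~\cite{CS}. By Lemma~\ref{lem:geom}, all PCA
graphs are quasi-line. This is the only property of them that we need for
uniqueness when $\barG$ is non-bipartite.

\begin{lemma}\label{lem:cliques}
Let $G$ be a twin-free, connected quasi-line graph. If some nontrivial set $X$
is crossed by no closed neighborhood, then $\barG$ is bipartite.
\end{lemma}

\begin{proof}
Put $Y=V\setminus X$. By assumption,
\begin{itemize}
\item[$(\dagger)$] a closed neighborhood meeting both $X$ and $Y$ includes
$X$ or $Y$.
\end{itemize}
We first find a vertex $w$ such that $N[w]$ includes $Y$ and meets $X$.
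As $G$ is connected, some $y\in Y$ has a neighbor in $X$. If
$Y\subseteq N[y]$, take $w=y$. Otherwise $X\subseteq N[y]$ by $(\dagger)$.
In this case, use twin-freeness to choose $w$ so that $N[w]$ splits $X$.
Then $N[w]$ meets $Y$: it contains $w$ if $w\in Y$, and it contains $y$ if
$w\in X$. By $(\dagger)$, it includes~$Y$.

Write $N[w]=C\cup C'$, where $C$ and $C'$ are cliques and $C$ meets $X$.
For each $z\in Y\cap C$, the set $N[z]$ includes $X$ or $Y$ by $(\dagger)$.
Let
\[
K=\{z\in Y\cap C: X\subseteq N[z]\}.
\]
This is a clique whose vertices are adjacent to all of $X$. The set
$Y\setminus K$ is a clique too, since each of its vertices either lies in $C'$
or is adjacent to all other vertices of $Y$.

By symmetry, there is a clique $K'\subseteq X$ whose vertices are adjacent to
all of $Y$ and for which $X\setminus K'$ is a clique. Now
$K\cup(X\setminus K')$ and $K'\cup(Y\setminus K)$ are two cliques
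covering~$V$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{KKV}}]\label{thm:N}
For a twin-free, connected PCA graph $G$ on at least two
vertices,\footnote{The one-vertex graph has just one ordering, so it is an
exception to part 2.} the hypergraph $\calN[G]$ admits
\begin{enumerate}
\item exactly one arc ordering if $\barG$ is non-bipartite;
\item exactly two tight arc orderings if $\barG$ is bipartite and connected.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} Existence follows from Lemma~\ref{lem:geom}, and uniqueness from
Lemmas~\ref{lem:cliques} and~\ref{lem:cross}.

\textbf{2.} Let $U$ and $W$ be the color classes of $\barG$. Each has at least
two vertices, since a vertex forming a class by itself would have no neighbor
in $G$. Put $M(v)=V\setminus N[v]$. Consider the hypergraph
$\calM_U=\{M(w):w\in W\}$ on $U$ and the hypergraph $\calM_W=\{M(u):u\in U\}$
on $W$. As $\barG$ is connected, each of them has nonempty hyperedges, has no
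isolated vertex, and is connected under $\bowtie$. Both are twin-free: two
vertices of the clique $U$ can only be split by a set $N[w]$ with $w\in W$,
and likewise for~$W$.

A circular ordering is a tight arc ordering of $\calN[G]$ exactly when all
sets $M(v)$, and all differences of nested ones, are arcs. In that case $U$ and
$W$ are arcs as well, because a union of two intersecting arcs is an arc.
Moreover, nested sets $M(v)$ lie in the same color class. Hence the tight arc
orderings of $\calN[G]$ are precisely the concatenations of a tight interval
ordering of $\calM_U$ with one of $\calM_W$.

By Lemma~\ref{lem:geom}, there is such a concatenation
$u_1\ldots u_p\,w_1\ldots w_q$. By Theorem~\ref{thm:tight}.1, all others arise
by reversing one or both parts. Since $p,q\ge2$, this gives four distinct
circular sequences. Up to reversal there are two, namely
\begin{equation}\label{eq:two}
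u_1\ldots u_p\,w_1\ldots w_q\qquad\text{and}\qquad
u_1\ldots u_p\,w_q\ldots w_1.
\end{equation}
This completes the proof.
\end{proof}

\section{Uniqueness of intersection representations}\label{s:repr}

Following~\cite{KKV}, call a proper arc representation \emph{sharp} if its
circle consists of the $2n$ points $a_v$ and $b_v$, all distinct. In any proper
representation the points $b_v$ appear in the same circular order as the points
$a_v$, as one sees by unrolling the circle onto a line. Reflecting the circle
therefore reverses the geometric order.

\begin{theorem}[\cite{DHH,KKV}]
Suppose that $G$ is a twin-free, connected PCA graph and that $\barG$ is
connected or non-bipartite. Then $G$ has only one geometric order. Any two of
its sharp representations differ by a rotation and possibly a reflection.
\end{theorem}

\begin{proof}
Note that $N[v]\ne V$ for every $v$. This is clear if $\barG$ is connected,
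and it follows from Lemma~\ref{lem:geom} if $\barG$ is non-bipartite.

In the non-bipartite case, the geometric order is unique by
Theorem~\ref{thm:N}.1. In the bipartite case, let the first ordering
in~\eqref{eq:two} be geometric. By Lemma~\ref{lem:geom}, any two adjacent
vertices are, in a geometric order, the endpoints of an arc that is a clique.
Applying this to an edge between $U$ and $W$, we find that $u_pw_1$ or
$w_qu_1$ is an edge. By symmetry, assume the former. In the second ordering,
the arcs with endpoints $u_p$ and $w_1$ are $W\cup\{u_p\}$ and
$U\cup\{w_1\}$. Neither is a clique, as $N[u_p]\ne V$ and $N[w_1]\ne V$.
So the second ordering is not geometric.

It remains to recover a sharp representation from its directed geometric
order. Let $z$ be the last vertex of the arc $N[v]$. Then $R(v)$ runs from $v$
to $z$, so $b_v$ lies between $a_z$ and the next start point. If several arcs
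end in this gap, then the one that starts earlier ends earlier, because the
representation is proper. This determines the circular sequence of all $2n$
points.
\end{proof}

\end{document}
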